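\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\pf}{\noindent{\em Proof}. }
\newcommand{\fin}{\hfill$\diamond$\medskip}

\title{Stationary Solutions of SPDEs on the Line with Non-Monotone Polynomial Growth Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider reaction-diffusion equations on the real line with a polynomially damped drift, a stationary external field and a spatially homogeneous coloured noise of arbitrary strength. No monotonicity of the drift is assumed. We prove that the stationary solutions are totally ordered and are determined by their means. In the absence of an external field, we show that every invariant measure is translation invariant and is a unique mixture of the laws of these stationary solutions, which together attract all initial conditions. We then prove that, for an analytic drift, the stationary solution is unique for all stationary fields and all noises if and only if the drift is nonincreasing. In particular the one-dimensional stochastic Allen-Cahn equation, in a suitable smooth bounded stationary ergodic field, has two different stationary solutions for all small noise intensities.
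\end{abstract}

\section{Introduction}

The subject of this paper is the long time behaviour of the SPDE
\begin{equation}\label{spde}
du(t,x)=\big[u_{xx}(t,x)+f(u(t,x))+h(t,x)\big]dt+dB_t(x),\qquad x\in\R .
\end{equation}
The noise $B$ is a Brownian motion in time, and is smooth and homogeneous in space. The external field $h$ is bounded and stationary in $(t,x)$, and it may be zero. The drift $f$ can be any polynomial of odd degree at least three with negative leading coefficient, for instance $f(u)=u-u^3$. The noise may have any strength.

A stationary solution is a solution defined for all times which is a fixed, non-anticipating function of the forcing. Zhang and Zhao \cite{zz} constructed one for SPDEs on $\R^d$ with polynomial growth drift and multiplicative noise, by solving a backward doubly stochastic equation on an infinite horizon. They also showed that it attracts the other solutions in the pull-back sense. Their key hypothesis is that $f$ is decreasing, with a rate that dominates the noise. We ask what survives on an unbounded domain when this hypothesis is dropped. Are the equilibria of the system still described by stationary solutions? Does a non-degenerate noise still select a single one, as the principle ``one force, one solution'' suggests?

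On bounded domains both answers are positive in wide generality, because order preservation turns ergodicity into synchronization (Flandoli, Gess and Scheutzow \cite{fgs}, Butkovsky and Scheutzow \cite{bs}). On unbounded domains, invariant measures were obtained without monotonicity by Eckmann and Hairer \cite{eh} and by Assing and Manthey \cite{am}; see also Misiats, Stanzhytskyi and Yip \cite{msy}. Describing all of them is harder. With coloured noise there is no Gibbs formula to start from, and the noise cannot bring two solutions together on the whole line at once. For the stochastic Burgers equation on the line, Bakhtin and Li \cite{bl} and Dunlap, Graham and Ryzhik \cite{dgr} described the space-time stationary solutions in terms of their means. These are the closest results to ours that we know. They use the Hopf-Cole transformation or the $L^1$ contraction of a conservation law, and (\ref{spde}) has neither.

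We prove three theorems. By Theorem \ref{class}, the stationary solutions of (\ref{spde}) form a strictly increasing family $Y^a$, indexed by their means $a$ in a compact set $\A\subset\R$. Every solution which is stationary in law is a mixture of them. Theorem \ref{inv} treats $h=0$, with no assumption on the initial condition or on spatial symmetry. The extremal invariant measures are exactly the laws of the $Y^a$, and the family $(Y^a)$ attracts all solutions, uniformly in the initial condition. So the first question has a positive answer, for every drift and every noise strength.

The second question has a negative answer, and monotonicity is the exact dividing line. By Theorem \ref{main}, for every polynomial $f$ as above which increases somewhere, there is a smooth bounded stationary ergodic field $h$ for which (\ref{spde}) has at least two stationary solutions whenever the noise is weak. This is a phase transition for a scalar parabolic equation in one dimension, with a noise of finite range that can reverse the state of any bounded interval. We do not decide whether $\A$ is always a single point when $h=0$. For attractive nearest neighbour spin systems the corresponding statement is a theorem of Gray \cite{gr}. Our example shows that the maximum principle, stationarity and non-degeneracy of the noise cannot suffice to prove it.

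The proofs draw on several earlier ideas. As in \cite{dgr}, we get the classification by showing that jointly stationary solutions are ordered. Our mechanism is that sign changes of the difference of two solutions cannot be created, a principle which goes back to Sturm; see Angenent \cite{an}, and Slijep\v{c}evi\'c \cite{sl} for its use in ergodic theory. The noise destroys sign changes at a positive rate, and a counting argument in the spirit of Burton and Keane \cite{bk} shows that there are none. To reach arbitrary initial conditions we use slow shifts of small relative entropy, as Ram\'{\i}rez and Varadhan \cite{rv} did for time shifts of one-dimensional particle systems; see also Mountford \cite{mo}. The example is based on the hierarchical error correction of Tsirelson \cite{ts}, which was developed further by G\'acs \cite{ga}. A scalar parabolic equation cannot exchange two neighbouring bits, since this would create sign changes. We show that it can sort them, and that sorting is enough.

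\section{Preliminaries and definitions}

We assume throughout the following conditions.
\begin{description}
\item[(H.1).] $f\in C^\infty(\R)$, and there are $p>1$ and $c,C>0$ such that
$$c|u|^{p-1}-C\le -f'(u)\le C(1+|u|^{p-1}).$$
\item[(H.2).] $B_t(x)=\int_0^t\int_\R\varphi(x-y)\,\xi(ds,dy)$, $t\in\R$, where $\xi$ is a space-time white noise, $\varphi\in C_c^\infty(\R)$ and $\int\varphi>0$.
\item[(H.3).] $h$ is a random field independent of $\xi$, stationary and ergodic under the shifts of $\R^2$. Its $C^1(\R^2)$ norm is bounded by a constant.
\end{description}
The letters $c,C$ denote positive constants which may change from line to line. By (H.1) there is $\mu\ge1$ such that
\begin{equation}\label{damp}
f(a+r)-f(a)\le \mu r-c|a|^{p-1}r-cr^p,\qquad a\in\R,\ r\ge0 .
\end{equation}
The function $-f(-\,\cdot\,)$ also satisfies (H.1), so each upper bound below has a matching lower bound.

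A {\em solution} on $[s,\infty)$ is a continuous function $u$ such that, for $t>s$, $u-B$ is of class $C^{1,2}$ and $\partial_t(u-B)=u_{xx}+f(u)+h$. No growth condition is imposed. A solution defined for all $t\in\R$ is called {\em entire}. Set
$$Z(t,\cdot)=\int_0^1(B_t-B_{t-r})\,dr,\qquad Z^\sharp(t,\cdot)=Z_{xx}(t,\cdot)+B_t-B_{t-1}.$$
These are stationary, locally H\"older continuous Gaussian fields with a finite range of dependence. The function $v=u-Z$ satisfies
\begin{equation}\label{rpde}
v_t=v_{xx}+f(v+Z)+h+Z^\sharp .
\end{equation}
The difference $w$ of two solutions satisfies
\begin{equation}\label{lin}
w_t=w_{xx}+Vw,\qquad V\ \hbox{continuous},\quad V\le\mu .
\end{equation}
In Feynman-Kac formulae, $X$ denotes an auxiliary Brownian motion with generator $\partial_x^2$.

\begin{lem}\label{ko}
Let $w$ be continuous on $[0,T]\times[-\ell,\ell]$ and $C^{1,2}$ away from the parabolic boundary. Suppose $w_t\le w_{xx}+M-cw^p$ wherever $w>0$, with $M\ge0$. Then, with $C=C(c,p)$,
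$$w(t,0)\le C\big(M^{1/p}+\ell^{-2/(p-1)}\big)+\min\big\{Ct^{-1/(p-1)},\ \sup w(0,\cdot)^+\big\}.$$
\end{lem}
\pf Put $\gamma=2/(p-1)$. For large $C$, the functions $C\ell^\gamma(\ell^2-x^2)^{-\gamma}$, $Ct^{-\gamma/2}$ and all nonnegative constants are supersolutions of $w_t=w_{xx}-cw^p$. Sums of nonnegative supersolutions are supersolutions, and adding $(M/c)^{1/p}$ accounts for $M$. The claim follows by comparison. \fin

\begin{prop}\label{wp}
For every $s$ and every $u_0\in C(\R)$ there is a unique solution on $[s,\infty)$ with $u(s)=u_0$. It is nondecreasing in $u_0$, and continuous in $u_0$ for locally uniform convergence. For $t\ge s+1$,
\begin{equation}\label{apriori}
|u|+|u_x|+|u_{xx}|\le \mathscr X(t,x),
\end{equation}
where $\mathscr X$ is a stationary field, not depending on $s$ or $u_0$, whose supremum over a unit square has all moments finite. There are a smallest and a largest entire solution, $Y^-$ and $Y^+$.
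\end{prop}
\pf By (\ref{damp}), Lemma \ref{ko} applies to $\pm v$ in (\ref{rpde}), with $M$ bounded by a polynomial in the local suprema of $|Z|$ and $|Z^\sharp|$. Existence follows by solving Dirichlet problems on $[-n,n]$ and passing to the limit, using the interior estimates for the heat equation \cite{lsu} and local barriers at time $s$. The same estimates bound the left side of (\ref{apriori}) by a polynomial in local H\"older norms of $Z$, $Z_x$, $Z_{xx}$ and $Z^\sharp$.

Let $w$ be the difference of two solutions on $[0,\infty)$, with $w(0)\le\eta\le1$ on $[-R-1,R+1]$ for some $\eta\ge0$. By (\ref{damp}) and Lemma \ref{ko}, $w\le C$ for $|x|\le R$. Comparison in (\ref{lin}) gives
$$w\le \eta e^{\mu t}+2Ce^{(\mu+1)t-R}\cosh x,\qquad |x|\le R .$$
Letting $R\to\infty$ proves uniqueness, monotonicity and continuity.

The solutions with $u(s)\equiv n$ increase, as $n\to\infty$, to a solution $u^s$ on $(s,\infty)$. By monotonicity and continuity, $u^s$ lies above every solution on $[s,\infty)$. Hence $u^s$ decreases as $s\to-\infty$, and its limit is $Y^+$. The construction of $Y^-$ is symmetric. \fin

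We call $\omega=(h,B)$ the {\em force}. The shift $\theta_{s,y}$ acts on $h$ and on the increments of $B$, and this action of $\R^2$ is ergodic. Let $\mathscr F_t$ be the completed $\sigma$-field generated by $h$ and the increments of $B$ before time $t$.

\begin{defi}\label{def}
A {\em stationary solution} is an $\mathscr F_t$-adapted entire solution $Y$ such that, for all $s,y$, almost surely $Y(s+\cdot,y+\cdot,\omega)=Y(\cdot,\cdot,\theta_{s,y}\omega)$. Its {\em mean} is $EY(0,0)$.

A {\em stationary family} is a finite collection of entire solutions $u_1,\dots,u_k$ with the same force, on a possibly larger probability space, such that
\begin{enumerate}
\item[\rm(i)] the joint law of $(\omega,u_1,\dots,u_k)$ is invariant under all shifts;
\item[\rm(ii)] for each $t$, the increments of $B$ after $t$ are independent of the $\sigma$-field generated by $\mathscr F_t$ and the values of all $u_i$ up to time $t$.
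\end{enumerate}
\end{defi}
The members of a stationary family need not be functions of the force. By construction, $Y^\pm$ are stationary solutions. The definition in \cite{zz} involves time shifts only. For $h=0$ we will see that this gives the same notion.

The remaining sections are arranged as follows. Section 3 classifies the stationary families. Section 4 deals with invariant measures and arbitrary initial conditions. Section 5 constructs a reliable memory out of sorting and copying gates. Section 6 realizes it in (\ref{spde}) and proves the criterion for uniqueness.

\section{The ordering of stationary solutions}

The aim of this section is the following theorem.

\begin{thm}\label{class}
Under Conditions (H.1)--(H.3), the set $\A$ of the means of stationary solutions is nonempty and compact.
\begin{enumerate}
\item[\rm(i)] For each $a\in\A$ there is exactly one stationary solution $Y^a$ with mean $a$. If $a<b$, then almost surely $Y^a<Y^b$ on $\R^2$.
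\item[\rm(ii)] Every member of a stationary family equals $Y^\alpha$ almost surely, for some $\A$-valued random variable $\alpha$ independent of the force.
\end{enumerate}
\end{thm}

We first show that the noise can remove a pair of sign changes. For $x_1<x_3$ and $t_0>0$, the set
$$\big([0,t_0]\times\{x_1,x_3\}\big)\cup\big(\{t_0\}\times[x_1,x_3]\big)$$
will be called an {\em arch}.

\begin{lem}\label{arch}
Fix a realization of $h$. Let $u,u'$ be solutions on $[0,\infty)$ with deterministic initial values, and suppose that $w=u-u'$ is positive at $(0,x_1)$ and $(0,x_3)$. Then for all small $t_0$, with positive probability, $w>0$ on the arch.
\end{lem}
\pf Choose an open interval $J$ with $\bar J\subset(x_1,x_3)$ which contains every point of $[x_1,x_3]$ where $w(0,\cdot)\le0$. Let $t_0<1$. Take a smooth $\chi\ge0$ which is positive exactly on $(0,t_0/2)\times J$, and put
$$\bar u=K\chi,\qquad B^K_t=\bar u(t)-\int_0^t\big[\bar u_{xx}+f(\bar u)-f(0)\big]ds,\qquad \zeta=B-B^K .$$
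Convolution with $\varphi$ is a bijection of the space of polynomials. So the Cameron-Martin space of $B$, restricted to a compact rectangle, contains all polynomials in $(t,x)$ vanishing at $t=0$. Hence for each $K$ the event
$$\sup_{0\le t\le1}\|\zeta(t)\|_{C^2[x_1-2,x_3+2]}\le1$$
has positive probability. We work on this event. The function $y=u-\bar u-\zeta$ satisfies
$$y_t=y_{xx}+f(\bar u+\zeta+y)-f(\bar u)+f(0)+h+\zeta_{xx}.$$
By (\ref{damp}), Lemma \ref{ko} applies to $\pm y-1$. So $|u-\bar u|\le C$ on $[0,1]\times[x_1-1,x_3+1]$, with $C$ independent of $K$, $t_0$ and $\chi$. The same holds for $u'$.

Near $x_1$ and $x_3$ we have $\bar u=0$, so $|w|+|w_t-w_{xx}|\le C$ there. A local barrier gives $\delta>0$ such that $w\ge\delta$ on $[0,t_0]\times\{x_1,x_3\}$, for all small $t_0$ and all $K,\chi$. Fix such a $t_0$, and fix $\chi$.

In (\ref{lin}) we have $V\le C-c(K\chi)^{p-1}$ on $[0,1]\times[x_1,x_3]$. Since $w>0$ on the two sides, the Feynman-Kac formula gives
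$$w(t_0/2,x)^-\le C\,E_x\Big[1_{\{X_{t_0/2}\in J\}}\exp\Big(-cK^{p-1}\int_0^{t_0/2}\chi(t_0/2-s,X_s)^{p-1}ds\Big)\Big].$$
The integral is positive on the event in the indicator. So the right side tends to $0$ in $L^1(x_1,x_3)$ as $K\to\infty$. On $[t_0/2,t_0]$ we have $|V|\le C$, and from any point of $[x_1,x_3]$ the process $X$ reaches $\{x_1,x_3\}$ within time $t_0/2$ with probability at least $c$. Therefore
$$w(t_0,x)\ge c\delta-C\|w(t_0/2,\cdot)^-\|_{L^1(x_1,x_3)},\qquad x\in[x_1,x_3].$$
This is positive for large $K$. \fin

\begin{prop}\label{order}
Let $(u,u')$ be a stationary family. Then almost surely one of the relations $u<u'$, $u=u'$, $u>u'$ holds on all of $\R^2$.
\end{prop}
\pf Put $w=u-u'$. It suffices to show that almost surely $w(0,\cdot)$ does not take both signs. The same then holds at all integer times, and the claim follows from comparison and the strong maximum principle. Suppose on the contrary that both signs occur with positive probability.

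{\em Step 1}. By Poincar\'e recurrence in $x$, with positive probability there are rationals $x_1<x_2<x_3$ at which $w(0,\cdot)$ has signs $+,-,+$. Condition on $h$ and the past, and apply Lemma \ref{arch} with a rational $t_0$. By countability and translation, we find a fixed arch with $x_1<0<x_3$ and a number $\delta>0$ such that the event
$$\mathscr E=\{w>0\ \hbox{on the arch},\ w(0,0)<-\delta\}$$
has probability $\pi_0>0$.

Let $L$ be a large integer. Consider the points of $[0,L]^2$ in a square lattice whose mesh exceeds $t_0+x_3-x_1$. Call such a point {\em marked} if the translate of $\mathscr E$ to it occurs. With probability at least $\pi_0/2$, a fraction at least $\pi_0/2$ of the points are marked. Put
$$\Lambda=2\sqrt{\mu+1},\qquad W=[-L,L]\times[-(\Lambda+1)L,(\Lambda+1)L].$$
By (\ref{apriori}), $\sup_W|w|\le L$ with probability tending to one. Fix a realization with this bound and with at least $cL^2$ marked points.

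{\em Step 2}. For a marked point $z=(s,x)$, let $\Omega_z$ be the set of points at times before $s$ which can be reached from $z$ along the graph of a continuous path contained in $\{w<0\}$. This set is open. We claim that the sets $\Omega_z$ are disjoint.

Suppose that paths $\gamma$ from $z=(s,x)$ and $\gamma'$ from another marked point $z'=(s',x')$ meet, where $s'\ge s$. The point $z'$ lies outside the rectangle spanned by the arch of $z$, and $\gamma'$ cannot cross that arch. So at time $s$ one foot of the arch lies strictly between $\gamma(s)$ and $\gamma'(s)$, and $w>0$ there. Consider the region between the two paths, from their last meeting time up to time $s$. On its parabolic boundary $w<0$. The maximum principle for (\ref{lin}) gives $w\le0$ in the region, a contradiction.

{\em Step 3}. The area of $W$ is $CL^2$. So there is a marked point $z=(s,x)$ for which $\Omega_z\cap W$ has area at most $C_1$, with $C_1$ independent of $L$. Then for some $\sigma\in[1,2]$, the sections of $\Omega_z\cap W$ at the times $s-\sigma-k$, $0\le k\le L-3$, have total length at most $C_1$.

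Run the path $(s-r,X_r)$ from $z$ until it meets $\{w=0\}$, or leaves $W$, or $r=L$. Until then it stays in $\Omega_z$. It leaves $W$ with probability at most $2e^{-(\mu+1)L}$. The transition densities of $X$ over times at least $1$ are bounded by $1$. So the probability of surviving until $r=L$ is at most the product of the lengths of the above sections, which is at most $(C_1/(L-2))^{L-2}$. The Feynman-Kac formula gives
$$\delta\le|w(z)|\le Le^{\mu L}\Big[2e^{-(\mu+1)L}+\Big(\frac{C_1}{L-2}\Big)^{L-2}\Big].$$
This is false for large $L$. \fin

\noindent{\em Proof of Theorem \ref{class}}. Any two stationary solutions form a stationary family. By Proposition \ref{order} and ergodicity they are almost surely equal or almost surely strictly ordered. This gives (i). The means of $Y^\pm$ are the extreme points of $\A$. If $a_n\in\A$ converges monotonically to $a$, then $Y^{a_n}$ converges monotonically. By interior estimates the limit is a stationary solution, and its mean is $a$. So $\A$ is compact. Also
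\begin{equation}\label{dist}
E|Y^a(t,x)-Y^b(t,x)|=|a-b|,
\end{equation}
so we can and do choose $Y^a$ jointly measurable in $(a,\omega)$.

Let $u$ belong to a stationary family. By the ergodic theorem,
$$\alpha=\lim_{n\to\infty}n^{-2}\int_{-n}^0\int_0^nu(t,x)\,dx\,dt$$
exists almost surely and in $L^1$. It is shift invariant. Hence it is determined by the values of $u$ up to any given time, and by ergodicity of the force it is independent of $\omega$. It follows that for almost every $a$, conditioning on $\alpha=a$ preserves the law of $\omega$ and both properties in Definition \ref{def}. So we may assume $\alpha=a$.

Let $u'$ be a copy of $u$ which is conditionally independent of $u$ given $\omega$. The conditional law of $u$ given $\omega$ commutes with shifts. By (ii) of Definition \ref{def}, its restriction to times up to $t$ is $\mathscr F_t$-measurable. Therefore $(u,u')$ is a stationary family. Both members have average $a$, so $u(0,0)-u'(0,0)$ has integral zero over each of the invariant events $\{u>u'\}$ and $\{u<u'\}$. By Proposition \ref{order}, $u=u'$. Thus the conditional law is a point mass, and $u$ is a stationary solution with mean $a$. \fin

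\section{Invariant measures and the attraction of solutions}

In this section $h=0$. Then (\ref{spde}) defines a Feller process on $C(\R)$. Denote by $\nu^a$ the law of $Y^a(0,\cdot)$. The noise is ergodic under spatial shifts, so $\nu^a$-almost every function has spatial average $a$.

\begin{thm}\label{inv}
Assume Conditions (H.1)--(H.2) and $h=0$.
\begin{enumerate}
\item[\rm(i)] The invariant probability measures on $C(\R)$ are exactly the mixtures $\int_\A\nu^a\,\pi(da)$, and the measure $\pi$ is unique. For every initial law, all limit points of the law of $u(t)$ as $t\to\infty$ are of this form.
\item[\rm(ii)] Let $\A_0\subset\A$ be a finite set such that every point of $\A$ is within $\eta$ of $\A_0$. Then for every $\ell$,
$$\limsup_{t\to\infty}\ \sup_{u(0)\in C(\R)}E\Big[\min_{a\in\A_0}\int_{-\ell}^{\ell}|u(t,x)-Y^a(t,x)|\,dx\Big]\le2\ell\eta .$$
\item[\rm(iii)] If $u(0)$ is $\mathscr F_0$-measurable and the law of $u(t)$ converges to $\nu^a$, then
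$$E|u(t,x)-Y^a(t,x)|\to0\quad\hbox{for all }x.$$
\item[\rm(iv)] Every adapted entire solution satisfying $Y(t,\cdot,\omega)=Y(0,\cdot,\theta_{t,0}\omega)$ is one of the $Y^a$.
\end{enumerate}
\end{thm}
By a time shift, (ii) and (iii) can be read as statements about the pull-back, that is, about solutions started at time $-t$ and observed at time $0$.

We work with $k$ solutions $U=(u_1,\dots,u_k)$ driven by the same noise, with $U(0)$ independent of the noise after time $0$. A {\em test function} is a bounded, Lipschitz, nondecreasing function of finitely many of the values $u_i(x)$. Test functions determine probability measures on $C(\R)^k$. For $t\ge4$ put
$$\kappa_t(s)=\frac1{(1+t-s)\log t},\qquad 0\le s\le t .$$

\begin{lem}\label{slow}
Let $\tilde U=(\tilde u_i)$ be adapted, with $\tilde U(0)=U(0)$ and
$$\partial_s(\tilde u_i-B)=\partial_x^2\tilde u_i+f(\tilde u_i)+r_i\quad\hbox{on }(0,t].$$
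Suppose the $r_i$ are continuous, adapted and almost surely $O(1+|x|)$ uniformly in $s$, and that
\begin{equation}\label{small}
E\sup_{|y-x|\le1}|r_i(s,y)|^2\le C_1\kappa_t(s)^2 .
\end{equation}
Then for every test function $F$,
$$|EF(\tilde U(t))-EF(U(t))|\le C(\log t)^{-1/2},$$
where $C$ depends on neither $t$ nor $U(0)$.
\end{lem}
\pf Let $F$ depend on points of $[-\ell,\ell]$, and let $\Lambda=2\sqrt{\mu+1}$. Put $R(s)=\ell+\Lambda(t-s)$ and
$$M(s,x)=1_{\{|x|\le R(s)+1\}}\max_i\sup_{|y-x|\le1}|r_i(s,y)| .$$
For small $\delta$, the function $e_\delta(x)=e^{-\delta|x|}$ satisfies $\varphi*e_\delta\ge ce_\delta$, because $\int\varphi>0$. So for large $C$ the adapted field $\Theta(s)=Ce_\delta*M(s)$ satisfies
$$\varphi*\Theta(s)\ge|r_i(s)|\,1_{[-R(s),R(s)]},\qquad
E\int_0^t\|\Theta(s)\|_{L^2}^2\,ds\le C\int_0^t(1+t-s)\kappa_t(s)^2ds\le\frac C{\log t}.$$
Let $U^\Theta$ solve (\ref{spde}) from $U(0)$, with $\xi$ replaced by $\xi+\Theta$. By Girsanov's theorem, the relative entropy of the law of $\xi+\Theta$ with respect to that of $\xi$ is at most $\frac12E\int_0^t\|\Theta\|_{L^2}^2ds$ (see \cite{le}). The same holds conditionally on $U(0)$. Pinsker's inequality gives
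$$|EF(U^\Theta(t))-EF(U(t))|\le C(\log t)^{-1/2}.$$

Where $w=\tilde u_i-u_i^\Theta$ is positive, it satisfies
$$w_s\le w_{xx}+\mu w-cw^p+|r_i|1_{\{|x|>R(s)\}}.$$
By Lemma \ref{ko}, $w^+$ grows at most polynomially, so it is bounded by the Duhamel integral for the linear equation. For $|x|\le\ell$ we obtain
$$Ew(t,x)^+\le C\int_0^te^{\mu\sigma}P_0(|X_\sigma|>\Lambda\sigma)\,\kappa_t(t-\sigma)\,d\sigma\le\frac C{\log t}.$$
Since $F$ is nondecreasing and Lipschitz, $EF(\tilde U(t))\le EF(U(t))+C(\log t)^{-1/2}$. Using $-\Theta$ gives the opposite inequality. \fin

\begin{lem}\label{shift}
For every test function $F$ there is $C$ such that, for all $U(0)$, $t\ge4$ and $y\in[0,1]$,
$$|EF(U(t,\cdot+y))-EF(U(t))|+|EF(U(t+y))-EF(U(t))|\le C(\log t)^{-1/2}.$$
\end{lem}
\pf Choose a smooth $\gamma$ with $\gamma=0$ on $[0,1]$, $\gamma=y$ on $[t-1,t]$ and $0\le\gamma'\le C\kappa_t$. We drop the index $i$.

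For the spatial shift take $\tilde u(s,x)=u(s,x+\gamma(s))$. It solves the equation of Lemma \ref{slow} with the white noise $\xi(ds,dx+\gamma(s))$ and with $r=\gamma'\tilde u_x$. The hypotheses on $r$ follow from (\ref{apriori}), the growth bound by the Borel-Cantelli lemma.

For the time shift put $\hat u(s)=u(s+\gamma(s))$. We can write
$$B_{s+\gamma(s)}=\hat B_s+N_s,\qquad N_s=\int_0^s\big(\sqrt{1+\gamma'}-1\big)d\hat B,$$
where $\hat B$ is of the form (H.2) for a new white noise. Set $N_s=0$ for $s\le0$, and
$$\zeta(s)=\int_0^1(N_s-N_{s-\sigma})\,d\sigma,\qquad \tilde u=\hat u-\zeta .$$
Then $\tilde u(0)=u(0)$ and $\tilde u(t)=u(t+y)$. Moreover $\tilde u$ solves the equation of Lemma \ref{slow} with noise $\hat B$ and
$$r=\gamma'\big(\hat u_{xx}+f(\hat u)\big)+\zeta_{xx}+f(\hat u)-f(\hat u-\zeta)+N_s-N_{s-1}.$$
This vanishes for $s\le1$. The local $C^2$ norms of the Gaussian fields $\zeta(s)$ and $N_s-N_{s-1}$ are $O(\kappa_t(s))$ in every $L^q(P)$. So the hypotheses on $r$ follow from (H.1) and (\ref{apriori}). In both cases Lemma \ref{slow} gives the result. \fin

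\noindent{\em Proof of Theorem \ref{inv}}. Let $t_n\to\infty$, and let $U_n$ be $k$-tuples of solutions with arbitrary initial laws. By (\ref{apriori}), the laws of $U_n(t_n)$ are tight in $C(\R)^k$ and the values are uniformly integrable. By Lemma \ref{shift} and the Feller property, every limit point is invariant under spatial shifts and under the evolution of $k$ solutions with a common noise. By Kolmogorov's extension theorem it is the law at time $0$ of a stationary family. By Theorem \ref{class} it is therefore the law of
\begin{equation}\label{limit}
(Y^{\alpha_1}(0),\dots,Y^{\alpha_k}(0)),
\end{equation}
where each $\alpha_i$ is independent of the noise.

With $k=1$ this proves (i), since $\pi$ is recovered as the law of the spatial average. For (ii), take $U_n=(u_n,(Y^a)_{a\in\A_0})$. In (\ref{limit}) the components after the first are the $Y^a(0)$, $a\in\A_0$, and the bound follows from (\ref{dist}). For (iii), take $U_n=(u,Y^a)$; then $\alpha_1=\alpha_2=a$.

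In (iv) the law of $Y(0)$ is invariant. By (i), the spatial average of $Y(t)$ exists and does not depend on $t$. It is a constant $a$, because the noise is ergodic under time shifts. So $Y(0)$ has law $\nu^a$. The quantity $E|Y(t,x)-Y^a(t,x)|$ does not depend on $t$, and by (iii) it is zero. \fin

\begin{rmk}
Without noise, the Allen-Cahn equation has standing fronts and spatially periodic equilibria. Theorem \ref{inv} shows that no invariant measure retains such a spatial structure, however weak the noise. It also excludes solutions whose law is periodic in time and not constant.
\end{rmk}

\section{A memory built from sorting and copying}

This section is combinatorial. A {\em layer} is a partition of $\Z$ into {\em groups}. Each group is a single cell or a pair of adjacent cells, and each pair carries one of the gates
$$(a,b)\mapsto(a,a),\qquad (a,b)\mapsto(b,b),\qquad (a,b)\mapsto(a\vee b,a\wedge b).$$
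The first two are {\em copying} gates and the third is the {\em sorting} gate. A layer acts on $\{0,1\}^\Z$, leaving the single cells unchanged. A {\em circuit} is a sequence of layers $(\mathscr L_k)_{k\in\Z}$. Given a set $\mathscr Q\subset\Z^2$ of {\em faults}, a {\em run} is a sequence $\eta_k\in\{0,1\}^\Z$, $k\ge0$, such that
$$\eta_{k+1}(j)\le(\mathscr L_k\eta_k)(j)\quad\hbox{whenever }(k,j)\notin\mathscr Q .$$

Let $g$ be a nondecreasing map of a finite interval of cells into itself. Then $\eta\mapsto\eta\circ g$ is a composition of copying gates in that interval. Indeed, we first overwrite the entries whose indices are outside the range of $g$. The remaining entries then occupy consecutive nonempty intervals, and the boundaries between these can be moved to the required places one cell at a time.

We now define the {\em expansion} of a circuit. Put $n=108$. Each cell is replaced by a {\em block} of $n$ cells, and each layer by $T$ layers. Thus each group becomes a {\em rectangle} of width $n$ or $2n$ and duration $T$. The rectangle is filled in two phases.
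\begin{enumerate}
\item Sorting gates move all ones to the left. If the group carries the sorting gate, its two blocks are sorted as a single string. Otherwise each block is sorted separately.
\item Copying gates stretch middle thirds. If the group carries a copying gate, the middle third of the source block is stretched over both blocks, each entry being repeated six times. Otherwise the middle third of each block is stretched over that block, each entry being repeated three times.
\end{enumerate}
We pad with layers of single cells so that $T\ge2$ is the same in all cases.

\begin{lem}\label{sim}
Let $\eta$ be a run of the expansion with faults $\mathscr Q$. Put $\eta'_k(j)=1$ if block $j$ contains more than $18$ ones at time $kT$, and $\eta'_k(j)=0$ otherwise. Let $\mathscr Q'$ be the set of $(k,j)$ whose rectangle contains at least four faults. Then $\eta'$ is a run of the original circuit with faults $\mathscr Q'$. If a rectangle has no faults and $\eta'=0$ on its input blocks, then all its output cells are zero.
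\end{lem}
\pf Consider a rectangle with $m$ faults, and an output block $j$ of it with $(\mathscr L_k\eta'_k)(j)=0$. It suffices to show that this block receives at most $6m$ ones.

Suppose first that phase 1 is performed exactly. We claim that the middle third feeding block $j$ then contains no ones. A separately sorted block with at most $18$ ones has them in its left third. For the sorting gate, if both inputs have $\eta'=0$, then there are at most $36=n/3$ ones, and both middle thirds are zero. If only one input has $\eta'=0$, then $j$ is the right block. There are at most $n+18$ ones, so its middle third is again zero.

The sorting gate preserves order and the number of ones. So it does not increase the number of cells at which one configuration exceeds another. Hence each fault in phase 1 adds at most one $1$ to this middle third. In phase 2, each cell at each time is an ancestor of at most six output cells, since outputs with a common ancestor have the same source. So each fault of either phase accounts for at most six ones in block $j$. \fin

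A random set $\mathscr Q$ is called {\em $q$-sparse} if $P(S\subset\mathscr Q)\le q^{|S|}$ for every finite $S$.

\begin{prop}\label{memory}
There is $q_*>0$ with the following property. Consider the $m$-fold expansion of any circuit, and a run with $\eta_0\equiv0$ whose faults are $q_*$-sparse. Then
$$P(\eta_k(j)=1)\le\tfrac14\qquad\hbox{for all }j\hbox{ and }0\le k\le2T^m .$$
The same is true if every sorting gate is replaced by $(a,b)\mapsto(a\wedge b,a\vee b)$.
\end{prop}
\pf Applying Lemma \ref{sim} repeatedly gives runs $\eta^l$ with faults $\mathscr Q^l$, $0\le l\le m$. Put $N=2nT$. A set $S$ meets at least $|S|/2$ groups, and their rectangles are disjoint. So if $\mathscr Q^l$ is $q_l$-sparse and $Nq_l\le1$, then $\mathscr Q^{l+1}$ is $N^2q_l^2$-sparse. Thus we can take $q_l=N^{-2}(N^2q_*)^{2^l}$.

Let $\pi_l$ be the supremum of $P(\eta^l_k(j)=1)$ over $j$ and $0\le k\le2T^{m-l}$. Clearly $\pi_m\le3q_m$. For $l<m$, a value of $\eta^l$ at a positive time is produced in some rectangle. This rectangle is fed by the zero initial data or by at most two preceding rectangles, which have at most four input blocks in all. If these rectangles have no faults and $\eta^{l+1}=0$ on those blocks, the value is zero by Lemma \ref{sim}. Hence $\pi_l\le3Nq_l+4\pi_{l+1}$, and
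$$\pi_0\le3N\sum_{l\ge0}4^lq_l\le\tfrac14$$
for small $q_*$. With the reversed gate the ones are sorted to the right, and the proof is unchanged. \fin

Let $\Sigma$ be the set of circuits which, for every $m$, are translates of an $m$-fold expansion. It is a decreasing intersection of nonempty compact shift invariant sets. So it carries an ergodic probability measure for the shifts of $\Z^2$. We fix one.

\section{SPDEs with several stationary solutions}

We can now determine the drifts for which one force always gives one solution.

\begin{thm}\label{main}
Let $f$ be real analytic and satisfy (H.1).
\begin{enumerate}
\item[\rm(i)] If $f'\le0$ on $\R$, then (\ref{spde}) has exactly one stationary solution for all $\varphi$ and $h$ satisfying (H.2)--(H.3).
\item[\rm(ii)] If $f'>0$ somewhere, then there is a smooth field $h$ satisfying (H.3) with the following property. For every $\varphi$ as in (H.2) and all sufficiently small $\varepsilon>0$, equation (\ref{spde}) with noise kernel $\varepsilon\varphi$ has two stationary solutions $Y^-<Y^+$.
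\end{enumerate}
\end{thm}

Until the proof of the theorem, we assume that $\mu_0=\max f'>0$. After translating $u$ and moving a constant from $f$ to $h$, we may suppose $f(0)=0$ and $f'(0)=\mu_0$. By the {\em Dirichlet flow} on an interval we mean the equation $v_t=v_{xx}+f(v)$ with zero boundary values.

\begin{lem}\label{cell}
There is an interval on which the Dirichlet flow has equilibria $\phi_-<0<\phi_+$ with the following property. Every bounded, nonnegative, nonzero initial value converges uniformly to $\phi_+$, and every bounded, nonpositive, nonzero one converges uniformly to $\phi_-$. For small $\rho>0$, the initial values $\phi_+-\rho$ and $\phi_-+\rho$ converge to $\phi_+$ and $\phi_-$ respectively.
\end{lem}
\pf By analyticity, $f(v)/v<\mu_0$ for $v\ne0$, and on each side of $0$ the ratio $f(v)/v$ is strictly decreasing in $|v|$ for small $|v|$. On an interval of length $\ell_0=\pi/\sqrt{\mu_0}$, the Poincar\'e inequality shows that $0$ is the only equilibrium. By compactness, all equilibria are uniformly small when the length is slightly larger than $\ell_0$. Fix such an interval.

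Small positive multiples of the principal eigenfunction are subsolutions, and large constants are supersolutions. The corresponding solutions converge monotonically to positive equilibria $\phi_1\le\phi_2$. Integration by parts gives
$$\int\phi_1\phi_2\big(f(\phi_1)/\phi_1-f(\phi_2)/\phi_2\big)=0,$$
so $\phi_1=\phi_2=:\phi_+$. A solution with bounded, nonnegative, nonzero initial value lies at time $1$ between such a subsolution and such a supersolution. Hence it converges to $\phi_+$. The solution starting from $\phi_+-\rho$ is $C^1$-close to $\phi_+$ at time $1$, so it is positive by Hopf's lemma. The negative case is symmetric. \fin

Let $\lambda-1$ be the length of this interval. We identify cell $j$ with the interval $[j\lambda+\frac12,(j+1)\lambda-\frac12]$, and call $[j\lambda,(j+1)\lambda]$ its {\em frame}. The frame of a group is the union of the frames of its cells. We place a copy of $\phi_\pm$ on each cell and extend by zero. Fix $\rho$ as in Lemma \ref{cell} with $2\rho<\max(\phi_+-\phi_-)$. At a given time we call a cell
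$$\hbox{{\em low} if }u-Z\le\phi_-+\rho\hbox{ on its frame},\qquad \hbox{{\em high} if }u-Z\ge\phi_+-\rho\hbox{ on its frame}.$$

The field $h$ is built in {\em stages}. A stage has a duration $s$, a smooth {\em background} $b(t,x)$, and a family of disjoint {\em wells}. Each well is a cell or the convex hull of a pair of cells. We measure time from the beginning of the stage. Take a smooth $\chi_1$ which is positive on $(0,s)$ and vanishes to infinite order at $0$ and $s$. Take a smooth $\chi_2\ge0$ which vanishes exactly on the wells and equals $1$ near the endpoints of the frames of the groups. Set
\begin{equation}\label{force}
\bar u=b+K\chi_1(t)\chi_2(x),\qquad h=\bar u_t-\bar u_{xx}-f(\bar u).
\end{equation}
Within the frame of a group, the wells, $b$ and $\chi_2$ will depend only on the type of the group. So there are finitely many local patterns. During the stage, $v=u-Z-\bar u$ satisfies
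\begin{equation}\label{stage}
v_t=v_{xx}+f(\bar u+v+Z)-f(\bar u)+Z^\sharp .
\end{equation}
The next lemma says that for large $K$ the wells are insulated from each other.

\begin{lem}\label{wall}
Consider a stage with $s\ge1$ and one of its groups. Suppose $|Z|+|Z^\sharp|\le\vartheta\le1$ during the stage, within distance $3$ of the frame of the group. Then $v\le C_0$ on the frame for $t\in[1,s]$, where $C_0$ depends only on $f$.

Fix also $\eta>0$, $s_0\in[0,s)$ and a continuous function $\psi$. For all large $K$ and small $\vartheta$, the following statements hold for every solution.
\begin{enumerate}
\item[\rm(i)] $v(s)\le\eta$ on the part of the frame outside the wells.
\item[\rm(ii)] If $v(s_0)\le\psi$ within distance $\frac12$ of a well of the group, then $v(s)\le\Psi(s)+\eta$ on that well. Here $\Psi$ has zero boundary values on the well and solves
\begin{equation}\label{ideal}
\Psi_t=\Psi_{xx}+f(b+\Psi)-f(b),\qquad \Psi(s_0)=\psi .
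\end{equation}
\end{enumerate}
The corresponding lower bounds hold as well.
\end{lem}
\pf Put $y=v-\vartheta$. By (\ref{damp}) and (\ref{stage}), wherever $y>0$,
$$y_t\le y_{xx}+(\mu-c|\bar u|^{p-1})y-cy^p+C\vartheta .$$
Lemma \ref{ko} gives $C_0$. For $t_1\in(0,s)$ it also gives $y\le C(t_1)$ for $t\ge t_1/2$, within distance $1$ of the frame.

Let $D$ be the compact set of $(t,x)$ with $t\in[t_1,s]$ and $x$ in the frame but not in the interior of a well. Let $\sigma$ be the minimum of $t_1/2$ and the first time at which $|X-X_0|=1$. For $(t,x)\in D$ the Feynman-Kac formula gives
$$y(t,x)\le C\vartheta+C(t_1)\,E_x\exp\Big(-cK^{p-1}\int_0^\sigma\big(\chi_1(t-r)\chi_2(X_r)\big)^{p-1}dr\Big).$$
The integral is almost surely positive. So the expectation, which is continuous in $(t,x)$, decreases to zero as $K\to\infty$. By Dini's theorem, $\sup_Dv\le o(1)$ as $K\to\infty$ and $\vartheta\to0$. This proves (i).

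In (ii), take $t_1\in(s_0,s)$. Lemma \ref{ko} gives $v\le C$ on the well for $t\ge s_0$, with $C$ independent of $K$ and $t_1$. On the well $\bar u=b$, so $d=v-\Psi$ satisfies $d_t\le d_{xx}+\mu d+C\vartheta$ wherever $d>0$. Its initial values are nonpositive. Its boundary values are at most $C$ before time $t_1$ and at most $o(1)$ afterwards. Therefore
$$d(s,x)\le o(1)+C\sup_zP_z\big(X\hbox{ first leaves the well at a time in }[s-t_1,s-s_0]\big).$$
The last term is less than $\eta/2$ if $t_1$ is close to $s_0$. We then choose $K$ and $\vartheta$. \fin

\begin{prop}\label{gate}
There are $\tau,\vartheta>0$, and for each layer a smooth field $h$ on $[0,\tau]\times\R$, with the following properties. The field vanishes to infinite order at times $0$ and $\tau$. On the frame of a group it depends only on the type of the group.

Suppose $|Z|+|Z^\sharp|\le\vartheta$ during $[0,\tau]$ within distance $3$ of the frame of a group. Give each cell of the group the value $0$ if it is low at time $0$, and $1$ otherwise. Then each cell to which the layer assigns $0$ is low at time $\tau$. Likewise, if the high cells are given the value $1$ and the others $0$, then each cell to which the layer assigns $1$ is high at time $\tau$.
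\end{prop}
\pf {\em Step 1}. We use three stages. The background is zero except where stated.
\begin{itemize}
\item Stage 1 has duration $\tau_1>1$. The wells are the cells, except for those which are to be overwritten by a copying gate.
\item Stage 2 has duration $1$. Each group has one well, the convex hull of its cells.
\item Stage 3 has duration $\tau_3>1$. The wells are all the cells. Groups carrying the sorting gate have the background defined below.
\end{itemize}

Consider a sorting group. For signs $\sigma,\sigma'$, run the Dirichlet flow on the convex hull for time $1$, starting from $\phi_\sigma$ on the left cell and $\phi_{\sigma'}$ on the right cell. Call the result $V_{\sigma\sigma'}$, and put $G=V_{++}-V_{--}$. By the strong maximum principle and Hopf's lemma there is $\delta>0$ such that, in the interior,
\begin{equation}\label{gap}
V_{--}+\delta G<V_{-+},\,V_{+-}<V_{++}-\delta G .
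\end{equation}
Choose a smooth $\beta$, with compact support in the interior of the frame of the group, such that
$$\beta=V_{--}+\delta G\ \hbox{ on the left cell},\qquad \beta=V_{++}-\delta G\ \hbox{ on the right cell}.$$
By Borel's lemma there is a smooth $b$, supported in $[0,1]\times{\rm supp}\,\beta$, such that $b(0)=\beta$ and $b_t-b_{xx}-f(b)$ vanishes to infinite order at $t=0$. This is the background in Stage 3. The field (\ref{force}) then vanishes to infinite order at both ends of each stage. At the start of Stage 3 the solution $u$ is continuous, while $v$ is replaced by $v-\beta$.

{\em Step 2}. We follow an ideal evolution. It starts at the end of Stage 1 from $\phi_+$ or $\phi_-$ on each well of that stage, and from zero elsewhere. It then obeys (\ref{ideal}) on the wells of Stages 2 and 3, with $\beta$ subtracted in between for sorting groups.

For a single cell or a copying gate, the solution at the end of Stage 2 has the sign of the source throughout the interior of the well. For the sorting gate, (\ref{gap}) shows that $V_{\sigma\sigma'}-\beta$ has the sign $\sigma\vee\sigma'$ in the left cell and the sign $\sigma\wedge\sigma'$ in the right cell. Equation (\ref{ideal}) preserves signs, and it is the Dirichlet flow after time $1$. By Lemma \ref{cell} we can fix $\tau_3$ so that in all cases each cell ends within $\rho/2$ of the equilibrium prescribed by the gate. Here $\phi_-$ stands for $0$ and $\phi_+$ for $1$.

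The problems (\ref{ideal}) preserve order and are Lipschitz in the initial value for the supremum norm. So there is $\eta>0$ such that errors of size $2\eta$, added at the end of each stage, change the outcome by at most $\rho/2$.

{\em Step 3}. By Lemma \ref{cell} we can fix $\tau_1$ so that, for $t\ge\tau_1-1$, the Dirichlet flows on a cell from $C_0$ and $\phi_+-\rho$ are within $\eta$ of $\phi_+$, and those from $-C_0$ and $\phi_-+\rho$ are within $\eta$ of $\phi_-$. In Stage 1, apply Lemma \ref{wall} with $s_0=0$ and $\psi=\phi_-+\rho$ to the wells which are low cells, and with $s_0=1$ and $\psi=C_0$ to the other wells. At the end of the stage, $v$ exceeds the ideal starting value by at most $2\eta$ on the frame of the group. Two more applications of Lemma \ref{wall}, together with Step 2, show that the required cells are low at time $\tau=\tau_1+1+\tau_3$. The statement about high cells follows from the lower bounds in the same way. Only finitely many cases occur, so one choice of $K$ and $\vartheta$ works for all of them. \fin

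\noindent{\em Proof of Theorem \ref{main}}. (i) By stationarity, taking expectations in the equation for $Y^+-Y^-$ gives $Ef(Y^+)=Ef(Y^-)$. A nonincreasing analytic $f$ satisfying (H.1) is strictly decreasing. So $Y^+=Y^-$, and all entire solutions coincide.

(ii) Sample a circuit from the ergodic measure on $\Sigma$, independently of the noise. On $[k\tau,(k+1)\tau]\times\R$ use the field which Proposition \ref{gate} associates with its $k$-th layer. Translate the result by an independent uniform point of $[0,\tau)\times[0,\lambda)$. This gives a smooth field $h$ satisfying (H.3), which does not depend on $\varphi$ or $\varepsilon$. We condition on $h$, and choose coordinates in which the translation is zero.

Call $(k,j)$ a fault if $|Z|+|Z^\sharp|>\vartheta$ at some point with time in $[k\tau,(k+1)\tau]$ and within distance $\lambda+3$ of the frame of cell $j$. These events have a range of dependence which is finite and independent of $\varepsilon$, and their probability tends to zero with $\varepsilon$. Every finite set of them contains a fixed proportion which are mutually independent. So for small $\varepsilon$ the faults are $q_*$-sparse.

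For each $m$ there is $k_m\in(-2T^m,-T^m]$ such that the circuit, read from layer $k_m$ on, is an $m$-fold expansion up to a spatial shift. Let $u_m$ be the solution which equals $\phi_-+Z$ at time $k_m\tau$. Put $\eta_k(j)=1$ if cell $j$ is not low for $u_m$ at time $(k_m+k)\tau$, and $\eta_k(j)=0$ otherwise. By Proposition \ref{gate} this is a run, and $\eta_0\equiv0$. By Proposition \ref{memory}, cell $0$ is low for $u_m$ at time $0$ with probability at least $3/4$.

The solution coming from $-\infty$ at time $k_m\tau$ lies below $u_m$, and it increases to $Y^-$ as $m\to\infty$. Hence cell $0$ is low for $Y^-$ at time $0$ with probability at least $3/4$. The indicators of not being high form a run for the reversed sorting gate. So, in the same way, cell $0$ is high for $Y^+$ at time $0$ with probability at least $3/4$. By the choice of $\rho$, no cell is both low and high. Thus $Y^-\ne Y^+$, and Theorem \ref{class} gives $Y^-<Y^+$ everywhere, almost surely. \fin

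\end{document}
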